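\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{On the converse of the Johnson--Zippin extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton proved that if all $C(K)$-valued operators on a subspace $X$ of
$\ell_1$ extend to $\ell_1$, and $\ell_1/X$ has a (UFDD), then some
automorphism of $\ell_1$ makes $X$ weak$^*$-closed. We show that it is enough
for $\ell_1/X$ to have a predual with Pe\l czy\'nski's property (u). We also
show that the unrestricted converse of the Johnson--Zippin theorem is false,
even if $\ell_1/X$ is a dual space which has an FDD and embeds into $\ell_1$.
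The extension property always forces $\ell_1/X$ to have the Radon--Nikodym
property, but no hereditary property of $\ell_1/X$ characterizes it. As an
application, every isomorphic predual of $\ell_1$ with property (u) is
isomorphic to $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

A pair $(X,\ell_1)$, with $X$ a closed subspace of $\ell_1$, has the {\it
extension property} (EP) if every operator from $X$ into a $C(K)$-space extends
to $\ell_1$. By a theorem of Johnson and Zippin \cite{JZ}, this is the case
when $X$ is weak$^*$-closed in $\ell_1=c_0^*$. In \cite[Theorem 5.2]{K}, Kalton
obtained a partial converse. Here (UFDD) stands for unconditional
finite-dimensional decomposition.

\begin{Thm}[Kalton]\label{Kalton}
Let $(X,\ell_1)$ have (EP). Assume that $\ell_1/X$ has a (UFDD) or, more
generally, is isomorphic to the dual of a subspace of a space with a (UFDD).
Then $\tau(X)$ is weak$^*$-closed for some automorphism $\tau$ of $\ell_1$.
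\end{Thm}

Our purpose is to weaken the extra hypothesis and to decide whether it can be
removed. We show in Theorem \ref{main} that it suffices for $\ell_1/X$ to be
isomorphic to the dual of a space with property (u). This rests on a
characterization of the subspaces of $c_0$: they are the separable spaces with
property (u) whose duals have Kalton's very strong Schur property. In
particular, an isomorphic predual of $\ell_1$ with property (u) is isomorphic
to $c_0$. This answers a question of Godefroy and Li, recalled in the
introduction of \cite{AGM}.

The hypothesis cannot be removed. In Theorem \ref{example} we construct a pair
$(X,\ell_1)$ with (EP) such that no automorphism makes $X$ weak$^*$-closed. The
quotient $\ell_1/X$ is a dual space with an FDD, and it embeds into $\ell_1$.
Thus in Theorem \ref{Kalton} one cannot replace (UFDD) by FDD, and one cannot
move the embedding hypothesis from the predual to the quotient itself.

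Without any extra hypothesis, Kalton showed that (EP) implies the very strong
Schur property of $\ell_1/X$. We improve this to a renorming theorem (Theorem
\ref{renorm}), which also gives the Radon--Nikodym property. Castillo and
Moreno \cite{CM} characterized (EP) by the existence of weak$^*$-continuous
metric projections, and asked whether $\Ext(M,C[0,1])=0$ for all subspaces $M$
of $\ell_1$. Theorem \ref{hereditary} gives a negative answer. Hence no
property of $\ell_1/X$ that passes to subspaces is equivalent to (EP). We do
not obtain a geometric characterization of (EP) in general. Related results,
again under a (UFDD) hypothesis, are proved in \cite{CCKY} for the target
space $C(\omega^\omega)$.

\section{Preliminary results}\label{prelim}

All spaces are real and all subspaces are closed. We write $\Ext(Y,G)=0$ if
every exact sequence $0\to G\to Z\to Y\to0$ of Banach spaces splits. The
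following facts are standard; see \cite{CC}.

\begin{itemize}
\item[(E1)] If $\Ext(F/E,G)=0$, then every operator $E\to G$ extends to $F$.
The converse holds when $F=\ell_1$.
\item[(E2)] If $G\subset\ell_\infty$, then $\Ext(Y,G)=0$ if and only if every
operator $Y\to\ell_\infty/G$ lifts to $\ell_\infty$.
\item[(E3)] If $\Ext(A,G)=\Ext(Z/A,G)=0$, then $\Ext(Z,G)=0$.
\end{itemize}

Let $\mathcal E$ be the class of separable spaces $Y$ with $\Ext(Y,C(K))=0$ for
every compact $K$. By (E1), $(X,\ell_1)$ has (EP) exactly when
$\ell_1/X\in\mathcal E$. The Johnson--Zippin theorem says that $\mathcal E$
contains the duals of subspaces of $c_0$. In particular it contains all
countable $\ell_1$-sums of finite-dimensional spaces.

By \cite{LR}, two infinite-dimensional subspaces of $\ell_1$ with isomorphic
quotients are carried onto each other by an automorphism. Therefore $X$ can be
made weak$^*$-closed by an automorphism if and only if $\ell_1/X$ is isomorphic
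to the dual of a subspace of $c_0$.

We use trees as in \cite{K}. A {\it full tree} $S$ is an ordered set isomorphic
to the set of finite sequences of natural numbers, ordered by extension. Its
root is $\emptyset$, the level of a node $a$ is $|a|$, and $a+$ is the set of
immediate successors of $a$. A {\it full subtree} is a subset which contains
the root, is closed under predecessors, and contains infinitely many immediate
successors of each of its nodes. A {\it branch} is a maximal chain. A family
$(y_a)_{a\in S}$ is {\it $\delta$-separated} (respectively {\it weak$^*$-null})
if each sequence $(y_b)_{b\in a+}$ is.

A space $Y$ has the {\it very strong Schur property} with constant $c>0$ if,
for each bounded $\delta$-separated family $(y_a)_{a\in S}$, some
$y^*\in B_{Y^*}$ satisfies $|y^*(y_a)|\ge c\delta$ at all nodes
$a\ne\emptyset$ of some branch. This implies the Schur property
\cite[Proposition 4.1]{K}. We need the following criterion, which is contained
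in \cite[Theorem 3.3]{K}.

\begin{Thm}[Kalton]\label{criterion}
Let $W$ be separable and let $c>0$. Suppose that for every $\epsilon>0$ and
every weak$^*$-null family $(y_a)_{a\in S}$ in $W^*$, with $y_\emptyset=0$ and
finitely many nonzero terms on each branch, there is a full subtree all of
whose branches $\beta$ satisfy
$$\Big\|\sum_{a\in\beta}y_a\Big\|\ge c\sum_{a\in\beta}\|y_a\|-\epsilon.$$
Then $W$ is isomorphic to a subspace of $c_0$.
\end{Thm}

A space $W$ has {\it property (u)} if for each weakly Cauchy sequence $(x_n)$
there is a weakly unconditionally Cauchy series $\sum w_n$ such that
$x_n-\sum_{i\le n}w_i\to0$ weakly. The property passes to subspaces. It holds
for spaces with a (UFDD) and for order continuous Banach lattices; see
\cite[Section 1.c]{LT}.

In Sections \ref{converse} and \ref{subspaces}, limits over integer variables
are taken along a fixed free ultrafilter, and $\Lim$ denotes the iterated limit
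$\lim_{n_1}\cdots\lim_{n_k}$. The initial segment of length $j$ of a sequence
$t$ is written $t|j$.

\section{Property (u) and subspaces of $c_0$}

In the very strong Schur property the functional controls only one branch. Our
first observation is that one functional can control a whole subtree.

\begin{Lem}\label{whole}
Let $Y$ have the very strong Schur property with constant $c$, and let
$(y_a)_{a\in S}$ be bounded and $\delta$-separated. Then there are a full
subtree $T$ and $y^*\in B_{Y^*}$ with $|y^*(y_a)|\ge c\delta$ for all
$a\in T\setminus\{\emptyset\}$.
\end{Lem}

\begin{proof}
Fix $p:\mathbb N\to\mathbb N\cup\{0\}$ which takes every value infinitely often
and satisfies $p(j)<j$. Put $a_0=\emptyset$. Consider all finite sequences
$(a_1,\dots,a_m)$ of distinct nodes of $S$ such that $a_j\in a_{p(j)}+$ for
each $j$. They form a full tree. Assigning $y_{a_m}$ to $(a_1,\dots,a_m)$ gives
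a bounded $\delta$-separated family on this tree. Hence there are an infinite
sequence $(a_j)$ of the same kind and $y^*\in B_{Y^*}$ with
$|y^*(y_{a_j})|\ge c\delta$ for all $j\ge1$. By the choice of $p$, the set
$T=\{a_j:j\ge0\}$ is a full subtree of $S$.
\end{proof}

\begin{Lem}\label{hump}
Let $W$ be a separable space with property (u), and let $W^*$ have the very
strong Schur property. Then there is $c'>0$ such that every normalized
weak$^*$-null family $(u_a)_{a\in S}$ in $W^*$ has a full subtree on each of
whose branches $\emptyset<a_1<a_2<\cdots$ we have
$$\Big\|\sum_j\alpha_ju_{a_j}\Big\|\ge c'\sum_j|\alpha_j|$$
for all finitely nonzero scalar sequences $(\alpha_j)$.
\end{Lem}

\begin{proof}
As $W^*$ is a Schur space it does not contain $L_1$, so $W$ does not contain
$\ell_1$ \cite{P}. By the Odell--Rosenthal theorem \cite{OR}, every
$w^{**}\in W^{**}$ is the weak$^*$-limit of a sequence in $W$. By property (u),
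it is then the weak$^*$-sum of a weakly unconditionally Cauchy series
$\sum w_n$. These series form a Banach space under the norm
$\sup_{y\in B_{W^*}}\sum|y(w_n)|$. The open mapping theorem now gives a
constant $\kappa$ such that, if $\|w^{**}\|\le1$, the series can be chosen with
\begin{equation}\label{wuc}
\sum_n|y(w_n)|\le\kappa\|y\|\qquad(y\in W^*).
\end{equation}

Every normalized weak$^*$-null sequence has a $\frac12$-separated subsequence.
So we may assume that $(u_a)$ is $\frac12$-separated. Lemma \ref{whole} gives a
full subtree $T$ and $w^{**}\in B_{W^{**}}$ with $|w^{**}(u_a)|\ge c/2$ on
$T\setminus\{\emptyset\}$. Represent $w^{**}$ by a series satisfying
\eqref{wuc}.

We prune $T$ level by level, starting with $N(\emptyset)=0$. If $a$ has been
kept and $N(a)$ is defined, keep those $b\in a+$ for which
$\sum_{n\le N(a)}|u_b(w_n)|\le c/16$. This discards only finitely many
successors. For each kept $b$ choose $N(b)>N(a)$ with
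$\sum_{n>N(b)}|u_b(w_n)|\le c/16$.

Let $a_0<a_1<\cdots$ be a branch of the resulting full subtree. The intervals
$I_j=(N(a_{j-1}),N(a_j)]$ are disjoint, and
$$\sum_{n\notin I_j}|u_{a_j}(w_n)|\le\frac c8,\qquad
\sum_{n\in I_j}|u_{a_j}(w_n)|\ge\frac{3c}8.$$
By \eqref{wuc},
$$\kappa\Big\|\sum_j\alpha_ju_{a_j}\Big\|\ge
\sum_n\Big|\sum_j\alpha_ju_{a_j}(w_n)\Big|\ge\frac c4\sum_j|\alpha_j|.
\qedhere$$
\end{proof}

The next theorem extends \cite[Theorem 4.3]{K}, where $W$ is assumed to embed
into a space with a (UFDD).

\begin{Thm}\label{c0}
A separable Banach space $W$ is isomorphic to a subspace of $c_0$ if and only
if $W$ has property (u) and $W^*$ has the very strong Schur property.
\end{Thm}

\begin{proof}
A subspace of $c_0$ has property (u). Its dual lies in $\mathcal E$, and so has
the very strong Schur property by \cite[Theorem 5.1]{K} or Corollary \ref{RNP}
below.

For the converse we may assume that $W$ is infinite-dimensional. Let
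$(y_a)$ and $\epsilon$ be as in Theorem \ref{criterion}. We normalize the
family as in \cite{K}. After passing to a full subtree, each node $a$ satisfies
either $\inf_{b\in a+}\|y_b\|>0$, or $\|y_b\|\le2^{-|b|-1}\epsilon$ for all
$b\in a+$. In the first case put $u_b=y_b/\|y_b\|$ for $b\in a+$. In the second
let $(u_b)_{b\in a+}$ be any normalized weak$^*$-null sequence. The vectors
$y_b-\|y_b\|u_b$ have total norm at most $\epsilon$ along any branch. On every
branch $\beta$ of the subtree given by Lemma \ref{hump} we therefore have
$\|\sum_\beta y_a\|\ge c'\sum_\beta\|y_a\|-\epsilon$. Theorem \ref{criterion}
now applies.
\end{proof}

\begin{Cor}
If $W$ has property (u) and $W^*$ is isomorphic to $\ell_1$, then $W$ is
isomorphic to $c_0$.
\end{Cor}

\begin{proof}
The space $W$ is an $\mathcal L_\infty$-space, and it embeds into $c_0$ by
Theorem \ref{c0}. Every infinite-dimensional $\mathcal L_\infty$-subspace of
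$c_0$ is isomorphic to $c_0$ \cite{JZ2}.
\end{proof}

\section{The extension property}

We begin with a necessary condition that needs no further hypothesis. Its proof
starts from Zippin's reformulation of the extension property in terms of
weak$^*$-continuous selections; see \cite{JZ}. Distances $d(y,E)$ refer to the
original norm.

\begin{Thm}\label{renorm}
Every $Y\in\mathcal E$ has an equivalent norm $|\cdot|$ with the following
property. Let $\Phi$ be the set of all $\phi\in Y^*$ for which there is a
finite-dimensional subspace $E\subset Y$ with
\begin{equation}\label{slice}
|y|\ge\phi(y)+d(y,E)\qquad\text{for all }y\in Y.
\end{equation}
Then $|y|=\sup_{\phi\in\Phi}\phi(y)$ for all $y\in Y$.
\end{Thm}

\begin{proof}
Write $Y=\ell_1/X$ isometrically, so that $Y^*=X^\perp\subset\ell_\infty$. The
canonical embedding $X\to C(B_{X^*})$ extends to an operator on $\ell_1$.
Composing the extension with the point evaluations gives a bounded
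weak$^*$-continuous map $\sigma:B_{X^*}\to\ell_\infty$ with
$\sigma(x^*)|_X=x^*$. Passing to its odd part, we may assume that $\sigma$ is
odd. Put $B=B_{\ell_\infty}$ and
$$h(z)=z-\sigma(z|_X)\qquad(z\in B).$$
The map $h:B\to Y^*$ is bounded, odd and weak$^*$-continuous. Moreover
\begin{equation}\label{equiv}
h(z+u)=h(z)+u\qquad\text{whenever }u\in Y^*\text{ and }z,z+u\in B.
\end{equation}
In particular $h(B)\supset B_{Y^*}$, so $|y|=\max_{z\in B}h(z)(y)$ is an
equivalent norm.

Let $z\in B$ be supported on the first $n$ coordinates, and let $E$ be the
image in $Y$ of the span of $e_1,\dots,e_n$. If $u\in B_{Y^*}\cap E^\perp$,
then the first $n$ coordinates of $u$ vanish, so $z+u\in B$. By \eqref{equiv},
$|y|\ge h(z)(y)+u(y)$. Taking the supremum over $u$ shows that $h(z)\in\Phi$.
The finitely supported $z$ are weak$^*$-dense in $B$, and the result follows.
\end{proof}

\begin{Cor}\label{RNP}
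Every $Y\in\mathcal E$ has the Radon--Nikodym property and the very strong
Schur property.
\end{Cor}

\begin{proof}
Note that \eqref{slice} remains true when $E$ is enlarged.

Let $(M_n)$ be a uniformly bounded $Y$-valued martingale and let $\epsilon>0$.
The sequence $\mathbb E|M_n|$ increases to a limit $m$. Choose $N$, and a
simple $\Phi$-valued function $\phi$ measurable at time $N$, such that
$\mathbb E\phi(M_N)>m-\epsilon$. One space $E$ serves for all values of $\phi$.
For $n\ge N$,
$$\mathbb E\,d(M_n,E)\le\mathbb E|M_n|-\mathbb E\phi(M_N)<\epsilon.$$
Choose $\psi_1,\dots,\psi_r\in B_{Y^*}$ with $\|e\|\le2\max_i|\psi_i(e)|$ on
$E$. Then $\|y\|\le2\max_i|\psi_i(y)|+3d(y,E)$ on $Y$. The scalar martingales
$\psi_i(M_n)$ converge in $L_1$, so
$\limsup_{n,n'}\mathbb E\|M_n-M_{n'}\|\le6\epsilon$. Thus $(M_n)$ converges in
$L_1$, which proves the Radon--Nikodym property.

The set $\Phi$ is convex, symmetric and norming, so it is weak$^*$-dense in the
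dual ball $B'$ of $|\cdot|$. Let $(y_a)$ be bounded and $\delta$-separated.
Suppose we have an initial part $a_0<\dots<a_m$ of a branch and $\phi\in\Phi$
with $|\phi(y_{a_j})|>\delta/3$ for $1\le j\le m$. Take $E$ as in
\eqref{slice}, containing these vectors. By compactness, some
$a_{m+1}\in a_m+$ has $d(y_{a_{m+1}},E)>\delta/3$. Choose
$u\in B_{Y^*}\cap E^\perp$ with $|(\phi+u)(y_{a_{m+1}})|>\delta/3$. By
\eqref{slice} we have $\phi+u\in B'$. Approximating $\phi+u$ by an element of
$\Phi$ continues the induction. A weak$^*$-cluster point of the functionals so
obtained lies in $B'$ and has modulus at least $\delta/3$ at every $y_{a_j}$,
$j\ge1$.
\end{proof}

\noindent{\it Remark.} Bourgain and Rosenthal \cite{BR} constructed a subspace
of $L_1$ with the strong Schur property and without the Radon--Nikodym
property. It has the very strong Schur property by \cite[Theorem 4.2]{K}, and
Corollary \ref{RNP} shows that it is not in $\mathcal E$.

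\begin{Thm}\label{main}
For a subspace $X$ of $\ell_1$ the following are equivalent:
\newline
(i) $\tau(X)$ is weak$^*$-closed for some automorphism $\tau$ of $\ell_1$.
\newline
(ii) $(X,\ell_1)$ has (EP), and $\ell_1/X$ is isomorphic to the dual of a space
$W$ with property (u).
\newline
Moreover, any $W$ as in (ii) is isomorphic to a subspace of $c_0$.
\end{Thm}

\begin{proof}
If (i) holds, then $\ell_1/X$ is isomorphic to the dual of a subspace of $c_0$,
which gives (ii). If (ii) holds, then $W$ is separable, and $W^*$ has the very
strong Schur property by Corollary \ref{RNP}. By Theorem \ref{c0}, $W$ embeds
into $c_0$. Then (i) follows from \cite{LR}, as explained in Section
\ref{prelim}.
\end{proof}

\noindent{\it Remark.} Subspaces of spaces with a (UFDD) have property (u), so
this contains Theorem \ref{Kalton}. It also applies when $W$ is assumed only to
embed into an order continuous Banach lattice.

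\section{Failure of the full converse}\label{converse}

By (E3), the class $\mathcal E$ is closed under twisted sums. We show that the
class of duals of subspaces of $c_0$ is not. The corresponding fact for the
class of all dual spaces is due to Cabello S\'anchez and Castillo \cite{CC2}.

\begin{Thm}\label{example}
There is a subspace $Z$ of $\ell_1$ such that:
\newline
(i) $Z\in\mathcal E$.
\newline
(ii) $Z$ has a monotone boundedly complete FDD, and so is a dual space.
\newline
(iii) $Z$ is not isomorphic to a complemented subspace of the dual of any
subspace of $c_0$.
\newline
Consequently, if $X$ is the kernel of a quotient map $\ell_1\to Z$, then
$(X,\ell_1)$ has (EP), but no automorphism of $\ell_1$ makes $X$
weak$^*$-closed.
\end{Thm}

\begin{proof}
For each $k\ge2$ choose a metric quotient map $\pi_k:V_k\to G_k$ such that:
$V_k$ is a finite-dimensional $\ell_1$-space, $G_k$ is a subspace of $\ell_1$,
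and every projection of $V_k$ onto $A_k=\ker\pi_k$ has norm greater than
$k^{k+1}$. To do this, take for $G_k$ a subspace of some $\ell_1^m$ which is
$2$-isomorphic to $\ell_2^n$. Its ball is a polytope, so it is a metric
quotient of some $\ell_1^N$. A projection of norm at most $k^{k+1}$ onto the
kernel would factor the identity of $\ell_2^n$ through $\ell_1^N$ with constant
at most $2(1+k^{k+1})$. By Grothendieck's theorem this is impossible for large
$n$.

Let $T_k=\bigcup_{j=1}^k\mathbb N^j$, ordered by extension. Let $Z_k$ be the
space of all pairs $(v,g)\in\ell_1(T_k;V_k)\oplus_1\ell_1(T_k;G_k)$ such that
\begin{equation}\label{def}
\pi_kv_s=k^{-|s|}\sum_{t\ge s}g_t\qquad(s\in T_k).
\end{equation}
Put $Z=(\sum_{k\ge2}Z_k)_{\ell_1}$. This is isometric to a subspace of
$\ell_1$.

(i) Given $g$, we can solve \eqref{def} with
$\|v\|\le\|g\|\sum_{j\ge1}k^{-j}\le\|g\|$. So $(v,g)\mapsto g$ maps $Z$ onto
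$(\sum_k\ell_1(T_k;G_k))_{\ell_1}$, with kernel
$(\sum_k\ell_1(T_k;A_k))_{\ell_1}$. Both are $\ell_1$-sums of
finite-dimensional spaces. Hence $Z\in\mathcal E$ by (E3).

(ii) Write $\sigma_s=\sum_{t\ge s}g_t$. These sums determine $g$, by
\begin{equation}\label{tails}
g_s=\sigma_s-\sum_{t\in s+}\sigma_t.
\end{equation}
Let $H$ be a finite subset of the disjoint union of the $T_k$ which is closed
under nonempty initial segments. Define $P_H$ on $Z$ as follows. Replace $v$ by
$v1_H$. Move each $g_t$ to the longest initial segment of $t$ lying in $H$, and
discard it if there is none. This replaces $\sigma$ by $\sigma1_H$, so
\eqref{def} is preserved and $P_HP_{H'}=P_{H\cap H'}$. Each $P_H$ is a
finite-rank contraction, and $\|z-P_Hz\|$ is at most twice the norm of the part
of $z$ outside $H$. An increasing exhausting sequence $(H_n)$ therefore defines
a monotone FDD.

Suppose that $(z_n)$ is bounded and $P_{H_m}z_n=z_m$ for $m\le n$. The
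coordinates $v_s$ and $\sigma_s$ of $z_n$ are eventually constant, and their
final values satisfy $\sum_{t\in s+}\|\sigma_t\|\le\sup_n\|z_n\|$. So the
coordinates $g_s$ of $z_n$ converge to the values given by \eqref{tails}. By
Fatou's lemma the limit $z=(v,g)$ is summable. Since each $T_k$ has finite
height, \eqref{tails} shows that $\sum_{t\ge s}g_t=\sigma_s$. Thus $z\in Z$ and
$z_n=P_{H_n}z\to z$. The FDD is boundedly complete.

(iii) Let $W\subset c_0$. We first recall from \cite{KW} that if $(y_n)$ is
bounded in $W^*$ and has weak$^*$-limit $y$, then
\begin{equation}\label{m1}
\lim_n\|y_n\|\ge\|y\|+\lim_n\|y_n-y\|.
\end{equation}
Indeed, equality holds in $\ell_1$, and \eqref{m1} follows by applying this to
norm-preserving extensions of the $y_n$.

Suppose that $i:Z\to W^*$ and $Q:W^*\to Z$ satisfy $Qi=I$, $\|i\|\le1$ and
$\|Q\|\le C$. Fix $k\ge8C$, and write $V,A,\pi$ for $V_k,A_k,\pi_k$. For
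$t=(n_1,\dots,n_k)$ define $J_t:V\to Z_k\subset Z$ by
$$J_tx=\Big(\sum_{l=1}^kk^{-l}\delta_{t|l}\otimes x,\ \delta_t\otimes\pi x\Big),$$
where $\delta_s\otimes x$ is the function equal to $x$ at $s$ and to zero
elsewhere. Then $\|J_t\|\le2$. For $0\le j\le k$ put
$$\tilde J_{t|j}x=\lim_{n_{j+1}}\cdots\lim_{n_k}iJ_tx,\qquad
J_{t|j}=Q\tilde J_{t|j},$$
the limits being weak$^*$-limits. Then $\|J_{t|j}\|\le2C$. Applying \eqref{m1}
at each level and adding gives
\begin{equation}\label{sum}
\sum_{j=1}^k\Lim\|(J_{t|j}-J_{t|j-1})x\|\le2C\|x\|.
\end{equation}

For $s\in T_k$ let $c_s:Z\to V$ be the coordinate map $(v,g)\mapsto v_s$.
Define operators on $V$ by
$$\rho_j=k^j\Lim c_{t|j}J_{t|j},\qquad\rho=\frac1k\sum_{j=1}^k\rho_j.$$
Then $\|\rho\|\le2Ck^k\le k^{k+1}/4$.

The vector $J_{t|j-1}x$ does not depend on $n_j$, so
$\lim_{n_j}c_{t|j}J_{t|j-1}x=0$. By \eqref{def},
$k^{|s|}\|\pi c_sz\|\le\|z\|$ for all $z\in Z$. Hence
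$\|\pi\rho_jx\|\le\Lim\|(J_{t|j}-J_{t|j-1})x\|$, and \eqref{sum} gives
$\|\pi\rho\|\le2C/k\le1/4$.

Now let $a\in A$. Each $(\delta_{t|l}\otimes a,0)$ belongs to $Z$, and for
$l\le j$ it does not depend on $n_{j+1},\dots,n_k$. Thus
$$\Big\|J_{t|j}a-\sum_{l=1}^jk^{-l}(\delta_{t|l}\otimes a,0)\Big\|
\le C\|a\|\sum_{l>j}k^{-l}\le2Ck^{-j-1}\|a\|.$$
It follows that $\|\rho_ja-a\|\le\|a\|/4$ for each $j$, and so
$\|\rho a-a\|\le\|a\|/4$.

As $V$ is an $\ell_1$-space, there is $L:V\to V$ with $\pi L=\pi\rho$ and
$\|L\|\le1/4$. The operator $R=\rho-L$ maps $V$ into $A$, and
$\|(R-I)|_A\|\le1/2$. Therefore $(R|_A)^{-1}R$ is a projection of $V$ onto $A$
of norm at most $(k^{k+1}+1)/2$. This contradicts the choice of $\pi_k$.
\end{proof}

A simpler twisted sum shows that the Radon--Nikodym property in Corollary
\ref{RNP} need not come from an embedding into a separable dual.

\begin{Prop}
There is a space in $\mathcal E$ which does not embed into any separable dual
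space.
\end{Prop}

\begin{proof}
Let $A\subset C[0,1]$ be a copy of $\ell_1$, with quotient map $\pi$. Let
$(G_n)$ be increasing finite-dimensional subspaces of $C[0,1]/A$ with dense
union. Put
$$Z=\Big\{(f,(g_n))\in C[0,1]\oplus_1\Big(\sum G_n\Big)_{\ell_1}:\
\pi f=\sum g_n\Big\}.$$
Then $Z$ contains $A$, with quotient $(\sum G_n)_{\ell_1}$, so
$Z\in\mathcal E$. Let $i:Z\to W^*$ be an embedding. On the dense subspace
$\bigcup_n\pi^{-1}(G_n)$ define $Uf$ as the weak$^*$-limit of
$i(f,\delta_n\otimes\pi f)$. Then $U$ extends to an operator $C[0,1]\to W^*$
which agrees with $i$ on $A$, and so is not weakly compact. By Pe\l czy\'nski's
theorem \cite{P2}, $W^*$ contains $c_0$. A dual space containing $c_0$ is not
separable.
\end{proof}

\section{Subspaces of $\ell_1$}\label{subspaces}

We finish by showing that $\mathcal E$ does not contain all subspaces of
$\ell_1$. For a countable compact space $K$ let
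$\mathcal Q(K)=\ell_\infty(K)/C(K)$, and write $[g]$ for the class of $g$. Put
$\osc g=\sup_t\limsup_{s\to t}|g(s)-g(t)|$. Then
\begin{equation}\label{osc}
\|[g]\|\le\osc g\le2\|[g]\|,
\end{equation}
where the first inequality follows by using a partition of unity. The
obstruction in the next lemma comes from the function $x\log x$, as in the
twisted sums of Ribe \cite{R} and of Kalton and Peck \cite{KP}.

\begin{Lem}\label{log}
For each $k\ge2$ there are a countable compact space $K$, separable spaces
$E\subset F$, and a contraction $U:E\to\mathcal Q(K)$, such that every
extension of $U$ to $F$ has norm at least $\frac1{13}\log k$.
\end{Lem}

\begin{proof}
Let $\Theta$ be the set of sequences of length at most $k$ in $\{1,\dots,k\}$.
Let $K$ be the set of sequences of length at most $k$ in
$\{1,\dots,k\}\times\mathbb N$. Both include the empty sequence and are ordered
by extension. Let $\tau:K\to\Theta$ forget the $\mathbb N$-entries. The sets
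$K_t=\{s:s\ge t\}$ and their complements generate a compact Hausdorff topology
on $K$. A basic neighborhood of $t$ is $K_t$ with finitely many of the sets
$K_s$, $s\in t+$, removed.

Let $\Gamma$ be the finite set of pairs $\alpha<\beta$ in $\Theta$. For
$\phi\in\ell_\infty(\Gamma)$ and $t\in K$, define
$\phi_t\in\ell_\infty(K\times\Gamma)$ by
$$\phi_t(s,\alpha,\beta)=\begin{cases}\phi(\alpha,\beta)&\text{if }s\ge t
\text{ and }\alpha\ge\tau(s),\\0&\text{otherwise.}\end{cases}$$
For $\psi:\Theta\to\mathbb R$ put $d\psi(\alpha,\beta)=\psi(\beta)-\psi(\alpha)$.
Let $F$ be the closed span of all the $\phi_t$, and let $E$ be the closed span
of all the $(d\psi)_t$. Define
$$U(d\psi)_t=[1_{K_t}\,\psi\circ\tau].$$
To see that this gives a contraction, take a finite sum
$f=\sum_i(d\psi_i)_{t_i}$ and let $g=\sum_i1_{K_{t_i}}\psi_i\circ\tau$. For all
$s'\neq s$ sufficiently near $s$ we have $s'>s$ and
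$g(s')-g(s)=f(s,\tau(s),\tau(s'))$. So $\|[g]\|\le\|f\|$ by \eqref{osc}.

Suppose that $R:F\to\mathcal Q(K)$ extends $U$, and let $C=\|R\|$. Fix for the
moment $\theta\in\{1,\dots,k\}^k$, and write
$t_j=((\theta_1,n_1),\dots,(\theta_j,n_j))$. For $0\le a\le b\le k$, and fixed
$n_1,\dots,n_a$, put
$$\partial_{a,b}[g]=\lim_{n_{a+1}}\cdots\lim_{n_b}\big(g(t_b)-g(t_a)\big).$$
By \eqref{osc} this is a well-defined functional on $\mathcal Q(K)$ of norm at
most $2$. Define $\lambda_{a,b}\in\ell_1(\Gamma)$ by
$$\lambda_{a,b}(\phi)=\Lim\partial_{a,b}R\phi_{t_a}.$$
The definitions give:
\begin{itemize}
\item[(a)] $\|\lambda_{a,b}\|\le2C$, and $\lambda_{a,b}$ depends only on
$\theta|b$.
\item[(b)] $\lambda_{a,b}$ is supported on pairs $(\alpha,\beta)$ with
$\alpha\ge\theta|a$.
\item[(c)] $\lambda_{a,b}(d\psi)=\psi(\theta|b)-\psi(\theta|a)$.
\item[(d)] $(\lambda_{a,k}-\lambda_{a,b})(\phi)=\Lim\partial_{b,k}R\phi_{t_a}$.
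\end{itemize}

For $a<b$ put $\Delta_{a,b}=\lambda_{a,b}-\lambda_{a+1,b}$. Take
$\phi^0,\dots,\phi^{b-1}$ in the unit ball of $\ell_\infty(\Gamma)$. By (d),
$$\sum_{a<b}(\Delta_{a,k}-\Delta_{a,b})(\phi^a)
=\Lim\partial_{b,k}R\Big(\sum_{a<b}(\phi^a_{t_a}-\phi^a_{t_{a+1}})\Big).$$
The function $\phi^a_{t_a}-\phi^a_{t_{a+1}}$ has norm at most one and is
supported on $(K_{t_a}\setminus K_{t_{a+1}})\times\Gamma$. These sets are
disjoint. Hence
\begin{equation}\label{variation}
\sum_{a<b}\|\Delta_{a,k}-\Delta_{a,b}\|\le2C.
\end{equation}

We now choose $\theta$, starting with any $\theta_1$. For $1\le b<k$ let
$\Gamma_b=\{(\alpha,\beta)\in\Gamma:\beta\ge\theta|(b+1)\}$. Once $\theta|b$ is
chosen, the $\Delta_{a,b}$ are determined, and they have total norm at most
$4Cb$ by (a). The $k$ possible values of $\theta_{b+1}$ give disjoint sets
$\Gamma_b$. So we can choose $\theta_{b+1}$ with
$\sum_{a<b}\|\Delta_{a,b}1_{\Gamma_b}\|\le4C$. For the resulting $\theta$,
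\eqref{variation} gives
\begin{equation}\label{six}
\sum_{a<b}\|\Delta_{a,k}1_{\Gamma_b}\|\le6C\qquad(1\le b<k).
\end{equation}

Let $\nu(\alpha)$ be the length of the longest common initial segment of
$\alpha$ and $\theta$. For $(\alpha,\beta)\in\Gamma$ write $x=\nu(\alpha)$ and
$y=\nu(\beta)$. Then $0\le x\le y\le k$, and $\Gamma_b=\{y>b\}$. Put
$\omega(r)=r\log r$, with $\omega(0)=0$, and let
$\phi(\alpha,\beta)=\omega(y-x)$. We estimate $\lambda_{0,k}(\phi)$ in two
ways.

First, $r\log(k/r)\le k/2$ for $0<r\le k$, so
$\|\phi-(\log k)\,d\nu\|_\infty\le k/2$. By (a) and (c),
$$\lambda_{0,k}(\phi)\ge k\log k-Ck.$$

Second, for $0\le a<k$ let $\psi_a=\omega(\max(\nu-a,0))$. By (c),
$\Delta_{a,k}(d\psi_a)=\omega(1)-\omega(0)=0$. By (b), we have $x\ge a$ on the
support of $\Delta_{a,k}$, and there
$$|\phi-d\psi_a|=|\omega(y-x)+\omega(x-a)-\omega(y-a)|\le(y-a)\log2.$$
The left side vanishes if $y\le a+1$. Therefore
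$|\phi-d\psi_a|\le2\sum_{b=a+1}^{k-1}1_{\Gamma_b}$ on that support. Since
$\lambda_{0,k}=\sum_{a<k}\Delta_{a,k}$, \eqref{six} yields
$$\lambda_{0,k}(\phi)=\sum_{a<k}\Delta_{a,k}(\phi-d\psi_a)
\le2\sum_{b=1}^{k-1}\sum_{a<b}\|\Delta_{a,k}1_{\Gamma_b}\|\le12Ck.$$
The two estimates give $\log k\le13C$.
\end{proof}

\begin{Thm}\label{hereditary}
There are a subspace $M$ of $\ell_1$ and a countable compact space $K$ such
that $\Ext(M,C(K))\ne0$. In particular $\Ext(M,C[0,1])\ne0$.
\end{Thm}

\begin{proof}
Let $K^{(k)},E_k,F_k,U_k$ be given by Lemma \ref{log}. Let $K$ be the one-point
compactification of the disjoint union of the $K^{(k)}$. Extension by zero and
restriction identify each $\mathcal Q(K^{(k)})$ with a $1$-complemented
subspace of $\mathcal Q(K)$. Put $E=(\sum E_k)_{\ell_1}$ and
$F=(\sum F_k)_{\ell_1}$. The $U_k$ combine to a contraction
$E\to\mathcal Q(K)$ which has no bounded extension to $F$. By (E1),
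$\Ext(F/E,\mathcal Q(K))\ne0$.

Let $M$ be the kernel of a quotient map $\ell_1\to F/E$. By (E1) again, some
operator $M\to\mathcal Q(K)$ does not extend to $\ell_1$. It cannot lift to
$\ell_\infty(K)$, because that space is injective. So $\Ext(M,C(K))\ne0$ by
(E2). The last assertion holds because $C(K)$ is isomorphic to a complemented
subspace of $C[0,1]$.
\end{proof}

\begin{Cor}
For any embedding of $C[0,1]$ into $\ell_\infty$, the quotient
$\ell_\infty/C[0,1]$ is not separably injective.
\end{Cor}

\begin{proof}
Otherwise every operator $M\to\ell_\infty/C[0,1]$ would extend to $\ell_1$, and
hence would lift to $\ell_\infty$. By (E2) this contradicts Theorem
\ref{hereditary}.
\end{proof}

\noindent{\it Remark.} Every subspace $M$ of $\ell_1$ satisfies the conclusion
of Theorem \ref{renorm} with $|y|=3\|y\|$, so that theorem has no converse
either. To see this, let $P$ be the projection of $\ell_1$ onto the first $n$
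coordinates. Then $M_0=M\cap\ker P$ is closed and of finite codimension in
$M'=(I-P)M$. So there is a finite-dimensional $E'\subset M'$ such that each
$y'\in M'$ can be written as $e'+y_0$, with $e'\in E'$, $y_0\in M_0$ and
$\|e'\|\le2\|y'\|$. The space $E=\{e\in M:(I-P)e\in E'\}$ is
finite-dimensional, and $d(y,E)\le3\|(I-P)y\|$ for $y\in M$. Hence
$3\|y\|\ge3\|Py\|+d(y,E)$. It follows that $3z|_M\in\Phi$ for every finitely
supported $z\in B_{\ell_\infty}$.

\begin{thebibliography}{99}

\bibitem{AGM} S. A. Argyros, I. Gasparis and P. Motakis, {\it On the structure
of separable $\mathcal L_\infty$-spaces}, Mathematika 62 (2016), 685--700.

\bibitem{BR} J. Bourgain and H. P. Rosenthal, {\it Martingales valued in
certain subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

\bibitem{CC2} F. Cabello S\'anchez and J. M. F. Castillo, {\it Duality and
twisted sums of Banach spaces}, J. Funct. Anal. 175 (2000), 1--16.

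\bibitem{CC} F. Cabello S\'anchez and J. M. F. Castillo, {\it Homological
methods in Banach space theory}, Cambridge University Press, 2023.

\bibitem{CCKY} F. Cabello S\'anchez, J. M. F. Castillo, N. J. Kalton and D. T.
Yost, {\it Twisted sums with $C(K)$ spaces}, Trans. Amer. Math. Soc. 355
(2003), 4523--4541.

\bibitem{CM} J. M. F. Castillo and Y. Moreno, {\it Extensions by spaces of
continuous functions}, arXiv:math/0410256.

\bibitem{JZ2} W. B. Johnson and M. Zippin, {\it On subspaces of quotients of
$(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. 13 (1972),
311--316.

\bibitem{JZ} W. B. Johnson and M. Zippin, {\it Extension of operators from
weak$^*$-closed subspaces of $\ell_1$ into $C(K)$ spaces}, Studia Math. 117
(1995), 43--55.

\bibitem{K} N. J. Kalton, {\it On subspaces of $c_0$ and extension of operators
into $C(K)$-spaces}, Quart. J. Math. 52 (2001), 313--328. Statement numbers
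refer to the arXiv version of November 1999.

\bibitem{KP} N. J. Kalton and N. T. Peck, {\it Twisted sums of sequence spaces
and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{KW} N. J. Kalton and D. Werner, {\it Property (M), M-ideals, and
almost isometric structure of Banach spaces}, J. Reine Angew. Math. 461 (1995),
137--178.

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, {\it Automorphisms in $c_0$,
$\ell_1$ and $m$}, Israel J. Math. 7 (1969), 227--239.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach spaces
II}, Springer, 1979.

\bibitem{OR} E. Odell and H. P. Rosenthal, {\it A double-dual characterization
of separable Banach spaces containing $\ell^1$}, Israel J. Math. 20 (1975),
375--384.

\bibitem{P2} A. Pe\l czy\'nski, {\it Banach spaces on which every
unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci.
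10 (1962), 641--648.

\bibitem{P} A. Pe\l czy\'nski, {\it On Banach spaces containing $L_1(\mu)$},
Studia Math. 30 (1968), 231--246.

\bibitem{R} M. Ribe, {\it Examples for the nonlocally convex three space
problem}, Proc. Amer. Math. Soc. 73 (1979), 351--355.

\end{thebibliography}

\end{document}
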